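\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{The cusp cylinder and the canonical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The hyperbolic metric of a punctured Riemann surface determines a {\em canonical norm} on the tangent line at each puncture. S. Wolpert computed the Hermitian connection of the norm over Teichm\"{u}ller space and showed that the Chern form is $-\frac43$ times the Takhtajan-Zograf form. A short proof of his theorem is given. The logarithm of the norm is written exactly as an integral of a Beltrami differential against the derivative of the uniformizing map. The curvature then involves only the first variation of the map, and is read off from a Fourier series. No variation of the hyperbolic metric, Green's operator or estimate at the cusp is needed.
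\end{abstract}

\section{Displacing a cusp}

The canonical norm is recalled, and its change under a deformation is expressed as one integral over a cylinder. The expression leads to Theorem \ref{main}, the main result of \cite{Wol}. The prerequisites are the Ahlfors-Bers theorem on the Beltrami equation and the standard description of the tangent space of Teichm\"{u}ller space; both are stated where used.

Let $R=\Gamma\backslash\mathbb H$ be a hyperbolic Riemann surface of finite type with a puncture $p$. Write $\zeta=x+iy$ for the coordinate of $\mathbb H$. Conjugate $\Gamma$ so that $p$ is represented by infinity and the stabilizer $\Gamma_\infty$ is generated by $\zeta\mapsto\zeta+1$. The function $z=e^{2\pi i\zeta}$ is a conformal coordinate centered at $p$, called {\em canonical}. A different choice of conjugation only rotates $z$.

\begin{definition}[Wolpert]
The canonical norm on the tangent line at $p$ is the norm for which $\frac{\partial}{\partial z}$ is a unit vector.
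\end{definition}

We work on the {\em cusp cylinder} $\mathcal C=\Gamma_\infty\backslash\mathbb H$, with the Euclidean area element $dxdy$ and the functions $e_n=e^{2\pi in\zeta}$. The part of $\mathcal C$ with $0<y<Y$ is denoted by $\mathcal C_Y$, and {\em periodic} means $\Gamma_\infty$ invariant.

A Beltrami differential for $R$ is a bounded function $\nu$ on $\mathbb H$ with $(\nu\circ\gamma)\overline{\gamma'}/\gamma'=\nu$ for $\gamma\in\Gamma$. Let $B_c(R)$ consist of the smooth ones with compact support in $R$. An element $\nu\in B_c(R)$ is periodic and vanishes on a neighborhood of $\{y\ge Y\}$ for some $Y$. For $\|\nu\|_\infty<1$ let $R^\nu$ be the surface with conformal structure $|d\zeta+\nu\,d\bar\zeta|$. Near $p$ the structure is unchanged. So $z$ is still a conformal coordinate for $R^\nu$, though in general not a canonical one. The quantity to be studied is
\[
N(\nu)=\log\Big\|\frac{\partial}{\partial z}\Big\|^2_{can},\qquad\mbox{the norm being that of }R^\nu .
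\]

For $\lambda\in L^\infty(\mathbb C)$, $\|\lambda\|_\infty<1$, there is a unique quasiconformal homeomorphism $f^\lambda$ of $\mathbb C$ which fixes $0,1$ and satisfies $f^\lambda_{\bar\zeta}=\lambda f^\lambda_\zeta$, \cite{AB}. It is locally in the Sobolev space $W^{1,2}$. Extend $\nu$ to $\mathbb C$ by $\nu(\bar\zeta)=\overline{\nu(\zeta)}$ and put $f=f^\nu$. By uniqueness $f$ commutes with complex conjugation, and $f(\zeta+1)$ is an affine function of $f(\zeta)$. The affine map has no fixed point and sends $0$ to $1$, so it is the unit translation. Hence the {\em displacement}
\[
u=f-\zeta
\]
is periodic, and real on $\mathbb R$. The Fuchsian group $f\Gamma f^{-1}$ uniformizes $R^\nu$, and its stabilizer of infinity is again $\Gamma_\infty$. Hence $w=e^{2\pi if}$ is a canonical coordinate for $R^\nu$.

\begin{lemma}
\label{exact}
For $\nu\in B_c(R)$ with $\|\nu\|_\infty<1$,
\begin{equation}
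\label{N}
N(\nu)=8\pi\,\Re\int_{\mathcal C}\nu f_\zeta\,dxdy,
\end{equation}
and along the real axis
\begin{equation}
\label{modes}
\int_0^1u\,e_n\,dx=2i\int_{\mathcal C}\nu f_\zeta\,e_n\,dxdy\qquad\mbox{for }n\ge1.
\end{equation}
\end{lemma}
{\bf Proof.} Both $z$ and $w$ are conformal coordinates centered at $p$, so $e^{2\pi iu}=w/z$ is holomorphic and nonzero at $z=0$. Thus $u$ is a holomorphic function of $z$ on the full disc $|z|\le e^{-2\pi Y}$. For $c$ its value at the center,
\[
N(\nu)=\log\Big|\frac{dw}{dz}(0)\Big|^2=-4\pi\,\Im c .
\]
The mean of $ue_n=uz^n$ on the circle $y=Y$ is $c$ for $n=0$, and is zero for $n\ge1$. The periodic function $ue_n$ is continuous, is locally in $W^{1,2}$ on $\mathbb C$, and satisfies
\[
2i\,\nu f_\zeta e_n=2i\,(ue_n)_{\bar\zeta}=i(ue_n)_x-(ue_n)_y .
\]
Integration over $\mathcal C_Y$ gives
\[
2i\int_{\mathcal C}\nu f_\zeta\,e_n\,dxdy=\int_0^1u\,e_n\,dx-\delta_{n0}\,c,\qquad n\ge0 .
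\]
For $n\ge1$ this is (\ref{modes}). For $n=0$ the integral on the right is real, and the imaginary parts give (\ref{N}). \hfill$\square$

\section{The Beltrami equation solution}

The integrand of (\ref{N}) carries a factor of $\nu$. The first variation of $f$ therefore suffices for the second variation of $N$. The answer is given in terms of the {\em moments}
\[
m_n(\nu)=\int_{\mathcal C}\nu\,e_n\,dxdy,\qquad n\ge0 .
\]

We use the theorem of L. Ahlfors and L. Bers on parameters, \cite{AB}: if $\lambda$ varies holomorphically with finitely many complex parameters in the open unit ball of $L^\infty(\mathbb C)$, then $f^\lambda$ varies holomorphically in the Banach space $C^0\cap W^{1,2}$ of any closed disc.

\begin{lemma}
\label{variation}
For $\nu_1,\dots,\nu_d\in B_c(R)$ the function $N(\sum_js_j\nu_j)$ is real analytic near the origin of $\mathbb C^d$. For $\nu\in B_c(R)$ and $s\in\mathbb C$ the derivatives at $s=0$ are
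\[
\frac{\partial}{\partial s}N(s\nu)=4\pi\,m_0(\nu)\quad\mbox{and}\quad
\frac{\partial^2}{\partial s\,\partial\bar s}N(s\nu)=32\pi^2\sum_{n\ge1}n\,|m_n(\nu)|^2 .
\]
\end{lemma}
{\bf Proof.} The extension of $\sum_js_j\nu_j$ to $\mathbb C$ is linear in the $s_j$ above the real axis and linear in the $\bar s_j$ below. Apply the Ahlfors-Bers theorem with the $\bar s_j$ regarded as independent parameters. It follows that $f$ is a convergent power series in the $s_j,\bar s_j$, with coefficients in $C^0\cap W^{1,2}$ of any given disc. The integral in (\ref{N}) extends over a fixed $\mathcal C_Y$, so $N$ is real analytic.

For the family $s\nu$ write $m_n=m_n(\nu)$ and $u=sv+\bar sg+O(|s|^2)$, with $v$ and $g$ periodic. Formula (\ref{N}) becomes
\begin{equation}
\label{taylor}
N(s\nu)=8\pi\,\Re\Big(s\,m_0+s^2\!\int_{\mathcal C}\nu v_\zeta\,dxdy+|s|^2\!\int_{\mathcal C}\nu g_\zeta\,dxdy\Big)+O(|s|^3).
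\end{equation}
This gives the first derivative. For the mixed derivative only $g$ has to be found. We compare the coefficients of $s$ and of $\bar s$ in three relations.
\begin{itemize}
\item The equation $u_{\bar\zeta}=s\nu(1+u_\zeta)$ on $\mathbb H$ shows that $g$ is holomorphic on $\mathbb H$.
\item The equation $u=\bar u$ on $\mathbb R$ shows that $g=\bar v$ on $\mathbb R$.
\item Equation (\ref{modes}) shows that $\int_0^1g\,e_n\,dx=0$ and $\int_0^1v\,e_n\,dx=2i\,m_n$ for $n\ge1$.
\end{itemize}
So $g=\sum_{n\in\mathbb Z}g_ne_n$ on $\mathbb H$. Since $g$ is continuous up to the real axis, the coefficients can be computed there, $g_n=\int_0^1g\,\overline{e_n}\,dx$. They are zero for $n<0$ and equal to $\overline{2i\,m_n}$ for $n>0$. Therefore
\[
g_\zeta=4\pi\sum_{n\ge1}n\,\overline{m_n}\,e_n .
\]
The $e_n$ are orthogonal on $\mathcal C_Y$ and $g_\zeta\in L^2(\mathcal C_Y)$, so the series converges in $L^2(\mathcal C_Y)$. Termwise integration against $\nu$ gives $\int_{\mathcal C}\nu g_\zeta\,dxdy=4\pi\sum_{n\ge1}n|m_n|^2$, which we substitute in (\ref{taylor}). \hfill$\square$

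\section{The connection and the Chern form}

It remains to evaluate the moments of a harmonic Beltrami differential. We first fix the conventions, which agree with those of \cite{Wol}.

Let $Q(R)$ be the space of integrable holomorphic quadratic differentials on $R$, those with at worst simple poles at the punctures. The holomorphic tangent space at $R$ of the Teichm\"{u}ller space $\mathcal T$ is the dual of $Q(R)$, a Beltrami differential $\nu$ representing the functional $\varphi\mapsto\int_R\nu\varphi$, \cite{Ahl,Nag}. Each tangent vector has exactly one representative in the space $\mathcal H(R)=\{y^2\bar\varphi\mid\varphi\in Q(R)\}$ of harmonic differentials. It also has representatives in $B_c(R)$, because no nonzero $\varphi$ annihilates $B_c(R)$.

If $\nu_1,\dots,\nu_d\in B_c(R)$ represent a basis, then $s\mapsto R^{\sum s_j\nu_j}$ is a holomorphic chart of $\mathcal T$, \cite{Ahl,Nag}. Near $p$ the family is a product with coordinates $(s,z)$, so $\frac{\partial}{\partial z}$ is a holomorphic frame for the bundle of tangent lines along $p$. In this frame the Hermitian connection, curvature and Chern form of the canonical norm are
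\[
\Theta=\partial N,\qquad\Omega=\bar\partial\partial N,\qquad c_1(\|\ \|_{can,p})=\frac{i}{2\pi}\Omega .
\]
Thus $\Theta(\nu)$ and $\Omega(\bar\nu,\nu)$ are the two derivatives of Lemma \ref{variation}. Using another fixed coordinate at $p$ in place of $z$ only adds a constant to $N$.

The curvature depends only on the tangent vector. The connection form depends on the representative $\nu$, since the frame does. As in \cite{Wol}, its value on $\mu\in\mathcal H(R)$ is defined by truncation, $\Theta(\mu)=\lim_{\epsilon\to0}\Theta(\chi_\epsilon\mu)$. We allow any uniformly bounded, smooth, compactly supported functions $\chi_\epsilon$ on $R$ which tend pointwise to $1$.

The form of L. Takhtajan and P. Zograf \cite{TZ} is defined for $\mu,\mu'\in\mathcal H(R)$ with the Eisenstein series $E=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\Im\gamma\zeta)^2$ and the hyperbolic area element $dA=y^{-2}dxdy$. The sum unfolds to give
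\[
\langle\mu,\mu'\rangle_{TZ,p}=\int_R\mu\,\overline{\mu'}\,E\,dA=\int_{\mathcal C}\mu\,\overline{\mu'}\,dxdy .
\]
For $\mu_j$ the harmonic representative of $\frac{\partial}{\partial s_j}$, the associated $2$-form is $\omega_{TZ,p}=\frac i2\sum_{j,k}\langle\mu_j,\mu_k\rangle_{TZ,p}\,ds_j\wedge d\bar s_k$.

\begin{theorem}[Wolpert]
\label{main}
The canonical norm is a real analytic metric on the bundle over $\mathcal T$ of tangent lines along $p$. At each point $R$ and for each $\mu\in\mathcal H(R)$,
\[
\Theta(\mu)=0\quad\mbox{and}\quad\Omega(\bar\mu,\mu)=\frac{4\pi}{3}\langle\mu,\mu\rangle_{TZ,p}.
\]
Consequently $c_1(\|\ \|_{can,p})=-\frac43\,\omega_{TZ,p}$, which in the notation of \cite{Wol} is $\frac{2i}{3}\overline{\langle\ ,\ \rangle}_{TZ,p}$.
\end{theorem}
{\bf Proof.} Analyticity is part of Lemma \ref{variation}. Write $\mu=y^2\bar\varphi$. Since $\varphi\,d\zeta^2$ has at worst a simple pole at $z=0$, the expansion $\varphi=\sum_{n\ge1}a_ne_n$ has no constant term. The bounded function $\mu$ thus decays exponentially in $y$ and is integrable on $\mathcal C$. We integrate first in $x$ and then use $\int_0^\infty y^ke^{-4\pi ny}dy=k!/(4\pi n)^{k+1}$ to find
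\[
m_0(\mu)=0,\qquad m_n(\mu)=\frac{2\,\overline{a_n}}{(4\pi n)^3}\quad(n\ge1),\qquad
\int_{\mathcal C}|\mu|^2dxdy=\sum_{n\ge1}\frac{24\,|a_n|^2}{(4\pi n)^5}.
\]
In particular
\begin{equation}
\label{parseval}
\langle\mu,\mu\rangle_{TZ,p}=24\pi\sum_{n\ge1}n\,|m_n(\mu)|^2 .
\end{equation}

For the connection, Lemma \ref{variation} and dominated convergence give
\[
\Theta(\chi_\epsilon\mu)=4\pi\,m_0(\chi_\epsilon\mu)\longrightarrow4\pi\,m_0(\mu)=0 .
\]

For the curvature, choose $\nu\in B_c(R)$ representing the same tangent vector as $\mu$. For $n\ge1$ the function $e_n$ is integrable on $\mathcal C$. So the Poincar\'{e} series $P_n=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(e_n\circ\gamma)(\gamma')^2$ converges in $L^1$ to an element of $Q(R)$, and by unfolding
\[
m_n(\nu)=\int_R\nu P_n=\int_R\mu P_n=m_n(\mu).
\]
Lemma \ref{variation} and (\ref{parseval}) now give
\[
\Omega(\bar\mu,\mu)=\Omega(\bar\nu,\nu)=32\pi^2\sum_{n\ge1}n\,|m_n(\mu)|^2=\frac{4\pi}{3}\langle\mu,\mu\rangle_{TZ,p}.
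\]
By polarization $\Omega=-\frac{4\pi}{3}\sum_{j,k}\langle\mu_j,\mu_k\rangle_{TZ,p}\,ds_j\wedge d\bar s_k$, and multiplication by $\frac{i}{2\pi}$ gives the Chern form. \hfill$\square$

\section{Applications and related work}

We record the usual consequences and then compare the argument with those of other authors. Dualizing changes the sign of a Chern form, and Chern forms are closed.

\begin{corollary}
The dual canonical norm on the bundle $\psi_p$ of cotangent lines along $p$ has Chern form $\frac43\omega_{TZ,p}$. The Takhtajan-Zograf metric is K\"{a}hler, with $\omega_{TZ,p}=\frac{3i}{8\pi}\partial\bar\partial N$ in each of the above charts.
\end{corollary}

Takhtajan and Zograf found their metric in the local index theorem for punctured surfaces and proved that it is K\"{a}hler, \cite{TZ}. L. Weng realized $\frac43\sum_p\omega_{TZ,p}$ as a Chern form by Arakelov theory, \cite{Weng}. The canonical norm and Theorem \ref{main} are due to Wolpert, \cite{Wol}. He writes $N$ as a renormalized limit at the cusp of a solution of the prescribed curvature equation. Weighted estimates for Green's operators permit the limit to be differentiated twice, and a limit formula from \cite{TZ} then produces the Eisenstein series. The use of compactly supported differentials to obtain a holomorphic frame is taken from his paper. J. Park, Takhtajan and L.-P. Teo obtained the Chern form over the genus zero moduli space and over Schottky space, together with explicit potentials, \cite{PTT}. Their treatment draws on the variational formulas of Ahlfors and Wolpert for the hyperbolic metric and on the same limit formula.

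Closest in method is the work of Teo \cite{Teo} on the Teichm\"{u}ller space of $\Gamma_\infty$. Starting from an explicit formula of Ahlfors \cite{Ahl}, Teo finds the boundary Fourier coefficients of the first variation of $f$ for harmonic differentials. The conclusion is that the Velling-Kirillov metric pulls back under the Bers isomorphism to $\frac{2\pi}{3}$ times the Takhtajan-Zograf metric. The computation (\ref{parseval}) is in substance the one made there. The Velling-Kirillov metric goes back to A. Kirillov and D. Yuriev \cite{KY}. Takhtajan and Teo showed that it has the logarithm of a conformal radius as a potential, \cite[Chap. 1, Theorem 5.3]{TT}. The second formula of Lemma \ref{variation} is a version of that fact, and \cite{Teo,TT} together indicate a further route to the curvature, through conformal welding and the universal Teichm\"{u}ller curve. The first formula of Lemma \ref{variation} is the classical first variation of a reduced modulus, and the holomorphy of $g$ is familiar from \cite{Ahl}.

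The results of \cite{TZ,Weng,Wol,PTT,Teo,TT} are not used in the above proofs. The simplification comes from the exact identities of Lemma \ref{exact}. They replace the limit at the cusp by an integral over a finite cylinder, and they reduce the second variation of the norm to the Fourier coefficients of one holomorphic function.

\end{document}
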